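\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title{The Pointwise Stationary Upper Bound for\\
Time-Inhomogeneous Queues and Risk Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
\begin{tabular}{l p{360pt}}
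\hline\\[-.4em]
\textsc{Abstract}: &
The pointwise stationary approximation (PSA) evaluates a queue with time-dependent load by
averaging over time the steady-state formula at the current load. Rolski \cite{Rol86} proved
that it overestimates the mean workload of a single-server queue. Green and Kolesar \cite{GK91}
found numerically that it also overestimates the probability of delay in the $M_t/M/s$ queue, a
quantity to which the known convexity arguments do not apply. We prove this for every number of
servers and every arrival rate function that does not exceed the capacity. The bound holds for
all waiting time tails, and it also holds in the single-server queue with an arbitrary service
distribution. A modified bound covers temporary overload. As a result we find the exact supremum
of the ruin probability over all stationary claim intensities with a given marginal distribution.
\\[.5em]
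\textsc{Keywords:} & Time-inhomogeneous queue, pointwise stationary approximation, Erlang delay
formula, Cox process, ruin probability, stochastic order.\\
\textsc{MSC2020:} & 60K25, 60E15, 60J27, 91G05\\[.6em]
\hline
\end{tabular}}

\section{Introduction}\label{sec:Intro}

We prove in this paper that freezing the arrival rate of a time-inhomogeneous queue increases its
average delay probabilities. To put the result in context, we recall what is known about mean
values.

Consider a single-server queue whose service times are i.i.d.\ with mean one and finite variance.
Customers arrive according to a Cox process with stationary ergodic intensity
$(\lambda(t))_{t\in\bR}$. Let $W$ be the stationary workload, and let $v(c)$ be the mean workload
when the intensity is the constant $c<1$.

\begin{theorem}[{\cite{Rol81,Rol86}}]\label{thm:Rolski}
If $\lambda(0)<1$ a.s., then
\begin{align}\label{eq:Rolski}
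v\big(\bE\lambda(0)\big)\le \bE W\le \bE\,v\big(\lambda(0)\big).
\end{align}
\end{theorem}

The lower bound had been conjectured by Ross \cite{Ros78}. The upper bound is obtained by
pretending that the queue is at each instant in the equilibrium corresponding to the current
intensity. This recipe is called the \emph{pointwise stationary approximation} (PSA). It is a
basic tool in the staffing of service systems (cf.\ \cite{GKW07}), where the target is usually a
probability and not a mean.

Green and Kolesar \cite{GK91} studied the PSA for the $M_t/M/s$ queue. Let the service rate be
one, let the arrival rate $\lambda$ have period $T$ and stay below $s$, and let $N_t$ be the
number of customers in the periodic steady state. Write $C(c)$ for the Erlang delay probability at
arrival rate $c$. Their computations with sinusoidal rates indicated that the PSA is an upper
bound for probabilities as well:
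\begin{align}\label{eq:GK}
\int_0^T\bP(N_t\ge s)\,dt\le\int_0^T C(\lambda(t))\,dt,\qquad
\int_0^T\lambda(t)\,\bP(N_t\ge s)\,dt\le\int_0^T\lambda(t)\,C(\lambda(t))\,dt.
\end{align}
The first inequality concerns the time during which all servers are busy, and the second the
number of customers who have to wait. We refer to \eqref{eq:GK} as the Green--Kolesar conjecture.
Whitt \cite{Whi91} showed that the PSA becomes exact when $\lambda$ varies slowly. As far as we
know, \eqref{eq:GK} itself has remained unproved, and so has the analogue of the upper bound in
\eqref{eq:Rolski} for the tail $\bP(W>x)$, that is, for the ruin probability of the dual risk
process.

Theorem \ref{thm:Rolski} has been extended to other queues and to comparisons between two random
intensities (cf.\ \cite{CCP91}, \cite{BR98}, \cite{MR04}, \cite{Les22}). These results concern
increasing convex functions of the workload or of the queue length, and loss rates. Ruin
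probabilities were compared pointwise in \cite{AFRS95}, where the averaged model is shown to give
a lower bound if the environment is a stochastically monotone Markov chain.

The usual arguments do not give upper bounds for tail probabilities. The inequality
$\bP(N_t\ge s)\le C(\lambda(t))$ is false at fixed times, for instance just after a sharp drop of
$\lambda$. The convexity methods require the performance measure to be convex or supermodular in
the path of $\lambda$, and a probability is neither. Indeed, two Poisson bursts with means $a_1$
and $a_2$ that arrive just before time $t$ make an empty server busy with probability
$1-e^{-a_1-a_2}$. Nor can one rely on congestion increasing as the environment is slowed down.
Shmalo \cite{Shm26} has recently shown that for general service times this fails even for the
mean.

We prove \eqref{eq:GK}, and its analogue for all waiting time tails, both in the $M_t/M/s$ queue
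and in the single-server queue with general service times. The proof establishes more: the
function $t\mapsto\bP(W_t>x)$ is dominated by its PSA in the increasing convex order. Unlike the
comparison of time averages, this stronger statement can be passed from lower levels $x$ to higher
ones.

Two of the ideas we use come from elsewhere. Passage probabilities are regarded as functions of
time that evolve in the level, as in the time-inhomogeneous Wiener--Hopf theory of \cite{BCCG19}.
They are compared with all equilibria at once through the positive parts of the differences. These
positive parts are Kru\v{z}kov's entropies \cite{Kru70}, adapted to non-constant stationary
solutions as in \cite{BJ97} and \cite{AP05}. We also note that the single-server case with $x=0$
is akin to the self-averaging property of Rybko and Shlosman \cite{RS05}.

\section{Setup and statement of the problem}\label{sec:Setup}

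\subsection{Preliminaries}\label{subsec:Prelim}

We write $\bR_+=[0,\infty)$, $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $a^+=a\vee0$. The
integer $s\ge1$ is the number of servers, each working at unit speed. A \emph{load} is a
nonnegative, locally integrable function $\lambda$ of time; $\lambda(t)$ is the rate at which work
arrives at time $t$. Throughout,
\begin{itemize}
\item $\Phi:[0,1]\to\bR$ denotes a continuous nondecreasing convex function;
\item $w:\bR_+\to\bR_+$ denotes a nondecreasing function.
\end{itemize}

The following notion is needed only when the load exceeds $s$. Let $\lambda\ge0$ be an integrable
function on a finite measure space $(E,m)$. A measurable set $A\subset E$ is a \emph{peak set} of
$\lambda$ if, for some $b\in[0,s]$,
\begin{align}\label{eq:Peak}
\{\lambda>b\}\subset A\subset\{\lambda\ge b\}\qquad\text{and}\qquad\int_A(\lambda-s)\,dm\le0.
\end{align}
Thus $A$ consists of the instants of highest load, and it is large enough for the work arriving in
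$A$ not to exceed the capacity available in $A$. Given $A$, we put
\begin{align}\label{eq:Hat}
\wh\lambda:=s\,\ind_A+\lambda\,\ind_{E\setminus A}.
\end{align}
If $\lambda\le s$, then $A=\emptyset$ is a peak set, and for this choice $\wh\lambda=\lambda$.

\subsection{Two time-inhomogeneous queues and their equilibria}\label{subsec:Models}

Unless stated otherwise, the queues start empty at time $0$. For each model we define a
probability $p(t)$ and its equilibrium value $F(c)$ under a constant load $c\in[0,s)$. We always
set $F(s):=1$.

\subsubsection{The multi-server model \textup{(M)}}

The number of customers $N_t$ is a birth and death process with birth rate $\lambda(t)$ and death
rates $\mu_n:=n\wedge s$. Let $u_n(t):=\bP(N_t\ge n)$. For $c<s$, let $(\pi_n(c))_{n\ge0}$ be the
probability vector determined by
\begin{align}\label{eq:Balance}
c\,\pi_{n-1}(c)=\mu_n\,\pi_n(c),\qquad n\ge1,
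\end{align}
and let $Q_n(c):=\sum_{j\ge n}\pi_j(c)$. We fix a probability vector $(\alpha_k)_{k\ge s}$ and
define
\begin{align}\label{eq:pM}
p(t):=\sum_{k\ge s}\alpha_k\,u_k(t),\qquad F(c):=\sum_{k\ge s}\alpha_k\,Q_k(c).
\end{align}
This includes $p(t)=\bP(N_t\ge k)$ for each $k\ge s$. With $\alpha_{s+j}=e^{-sx}(sx)^j/j!$ it
gives $p(t)=\bP(W_t>x)$, where $W_t$ is the first-come first-served waiting time of a customer
arriving at time $t$.

\subsubsection{The single-server model \textup{(G)}}

Here $s=1$, and the service distribution may vary with the load. Let $(\nu_c)_{c\ge0}$ be finite
measures on $(0,\infty)$, with tails $h_c(x):=\nu_c((x,\infty))$.

\begin{assumption}\label{assump:Tails}\mbox{}
\begin{itemize}
\item[(i)] $\int_0^\infty h_c(x)\,dx=c$ for every $c\ge0$.
\item[(ii)] $h_c(x)$ is nondecreasing in $c$ for every $x\ge0$.
\item[(iii)] The arrival rate $t\mapsto h_{\lambda(t)}(0)$ is locally integrable.
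\end{itemize}
\end{assumption}

The pairs (arrival time, service time) form a Poisson random measure with intensity
$dt\,\nu_{\lambda(t)}(dv)$. The $M_t/G/1$ queue with an arbitrary service distribution $B$ of mean
one is the case $\nu_c=cB$.

Let $W_t$ be the workload, and let $u(t,x):=\bP(W_t>x)$ for $x\in\bR$. For $c<1$, let $\Psi(c,x)$
be the corresponding stationary tail under the constant load $c$. Both functions equal $1$ for
$x<0$. With $H_c(x):=\int_0^xh_c(r)\,dr$, the Pollaczek--Khinchine formula and the associated
renewal equation (cf.\ \cite[Chapter IV]{AA10}) state that, for $x\ge0$,
\begin{align}\label{eq:PK}
1-\Psi(c,x)=(1-c)\sum_{n\ge0}H_c^{*n}(x),\qquad
\Psi(c,x)=\int_0^\infty h_c(r)\,\Psi(c,x-r)\,dr.
\end{align}
We fix $x\ge0$ and define
\begin{align}\label{eq:pG}
p(t):=u(t,x),\qquad F(c):=\Psi(c,x).
\end{align}

The next lemma collects standard facts. A proof is included in Appendix \ref{app:Basic}.

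\begin{lemma}\label{lem:Basic}
The following hold in both models.
\begin{itemize}
\item[(i)] $p(t)$ does not decrease if $\lambda$ is replaced by a pointwise larger load.
\item[(ii)] If $\lambda\equiv c<s$, then $p(t)\to F(c)$ as $t\to\infty$.
\item[(iii)] $F$ is continuous and nondecreasing on $[0,s]$, with $F(0)=0$ and $F<1$ on $[0,s)$.
\end{itemize}
\end{lemma}

\subsection{The problem}\label{subsec:Problem}

Our first aim is to bound time averages and customer averages of $p(t)$ by those of
$F(\lambda(t))$. The second is to solve the related extremal problem for random environments,
which we now describe.

A \emph{stationary environment} is a nonnegative, jointly measurable, stationary process
$(\lambda(t))_{t\in\bR}$ with $\bE\lambda(0)<s$. In model (G) we also require
$\bE h_{\lambda(0)}(0)<\infty$. Conditionally on the environment, the queue evolves as above. Let
$p^{(t)}$ be the conditional probability \eqref{eq:pM} or \eqref{eq:pG} at time $0$ for the queue
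started empty at time $-t$. Starting later amounts to replacing an initial part of the load by
zero. So, by Lemma \ref{lem:Basic}(i), the increasing limit
\begin{align*}
p^{*}:=\lim_{t\to\infty}p^{(t)}
\end{align*}
exists. It is the steady-state probability given the environment, and $\bE p^{*}$ is the
unconditional steady-state probability. A periodic load with a uniformly distributed phase is a
stationary ergodic environment, and then $p^*$ describes the periodic steady state.

We ask how large $\bE p^{*}$ can be when only the law of $\lambda(0)$ is known. Let $g$ be the
nonincreasing right-continuous function on $(0,1)$ that has this law under Lebesgue measure, and
put
\begin{align}\label{eq:Tau}
\tau:=\sup\Big\{r\in(0,1):\int_0^r(g(t)-s)\,dt>0\Big\},\qquad
\wh g:=s\,\ind_{(0,\tau)}+g\,\ind_{[\tau,1)},
\end{align}
where $\sup\emptyset:=0$. The integral in \eqref{eq:Tau} is concave in $r$ and negative at $r=1$.
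Hence $\tau<1$, and the integral is positive for $0<r<\tau$ and zero for $r=\tau$. We have
$\tau=0$ exactly when $\lambda(0)\le s$ a.s.

\section{Main results}\label{sec:Main}

There are two theorems, each valid in both models. Theorem \ref{thm:Finite} treats a deterministic
load on a finite horizon and assumes no periodicity or regularity. Theorem \ref{thm:Stationary}
treats the steady state and shows that the bounds cannot be improved.

\begin{theorem}\label{thm:Finite}
Let $T>0$, let $A$ be a peak set of $\lambda$ on $[0,T]$ with Lebesgue measure, and let
$\wh\lambda$ be given by \eqref{eq:Hat}. Then, for all $\Phi$ and $w$ as in Section
\ref{subsec:Prelim},
\begin{align}
\int_0^T\Phi\big(p(t)\big)\,dt&\le\int_0^T\Phi\big(F(\wh\lambda(t))\big)\,dt,\label{eq:Main1}\\
\int_0^Tw(\lambda(t))\,p(t)\,dt&\le\int_0^Tw(\lambda(t))\,F(\wh\lambda(t))\,dt.\label{eq:Main2}
\end{align}
In particular, if $\lambda\le s$, both inequalities hold with $\wh\lambda=\lambda$.
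\end{theorem}

\begin{theorem}\label{thm:Stationary}
In every stationary environment, and for all $\Phi$ and $w$ as in Section \ref{subsec:Prelim},
\begin{align}\label{eq:Main3}
\bE\,\Phi(p^{*})\le\int_0^1\Phi\big(F(\wh g(r))\big)\,dr,\qquad
\bE\big(w(\lambda(0))\,p^{*}\big)\le\int_0^1w(g(r))\,F(\wh g(r))\,dr.
\end{align}
Each right-hand side is the supremum of the left-hand side over the stationary ergodic
environments with the given law of $\lambda(0)$. If $\lambda(0)\le s$ a.s., the right-hand sides
equal $\bE\,\Phi(F(\lambda(0)))$ and $\bE(w(\lambda(0))F(\lambda(0)))$.
\end{theorem}

Section \ref{sec:Proofs} contains the proofs. Time averages correspond to $\Phi(y)=y$. Customer
averages correspond to $w(c)=c$ in model (M) and to $w(c)=h_c(0)$ in model (G). Applying Theorem
\ref{thm:Stationary} to a periodic load with uniform phase, we obtain the following.

\begin{corollary}\label{cor:GK}
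The Green--Kolesar inequalities \eqref{eq:GK} hold for every $s\ge1$ and every measurable periodic
arrival rate with values in $[0,s]$ and mean less than $s$. They remain true, with $C$ replaced by
the corresponding equilibrium probability, for the events $\{N_t\ge k\}$, $k\ge s$, and
$\{W_t>x\}$, $x\ge0$.
\end{corollary}

Next, regard the service times in model (G) as the claims of an insurer with unit premium rate and
initial reserve $x$. The ruin probability $\psi(x)$ in a stationary environment equals $\bE p^*$
computed for the time-reversed environment, which is stationary and has the same marginal law.
Likewise, $\Psi(c,x)$ is the classical compound Poisson ruin probability.

\begin{corollary}\label{cor:Ruin}
For every stationary environment and every $x\ge0$,
\begin{align*}
\psi(x)\le\tau+\int_\tau^1\Psi(g(r),x)\,dr,
\end{align*}
with $\Psi(1,x):=1$. This is the best possible bound in terms of the law of $\lambda(0)$. If
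$\lambda(0)\le1$ a.s., it reads $\psi(x)\le\bE\,\Psi(\lambda(0),x)$.
\end{corollary}

\begin{remark}
Corollary \ref{cor:Ruin} strengthens the upper bound in \eqref{eq:Rolski} to the usual stochastic
order; that bound is recovered by integrating over $x$. For a simple consequence of the second
inequality in \eqref{eq:Main3}, take $x=0$ and $\nu_c=cB$. Whatever $B$ is, the fraction of
customers who wait is at most $\bE(\lambda(0)^2)/\bE\lambda(0)$ when $\lambda(0)\le1$ a.s.
\end{remark}

\begin{remark}
Consider the Markov-modulated risk model with claim rates $\beta_i$, claim distributions $B_i$ and
stationary law $(\eta_i)$. Suppose that each state has load less than one and that
$\beta_iB_i((x,\infty))$ is nondecreasing in $i$ for every $x$. Linear interpolation in the load,
with $\nu_0=0$ and with multiples of the last measure for larger loads, embeds these measures in a
family satisfying Assumption \ref{assump:Tails}. Therefore $\psi\le\sum_i\eta_i\psi_i$, where
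$\psi_i$ is the ruin probability with the environment frozen in state $i$. Nothing is assumed
about the transition rates.
\end{remark}

\begin{remark}\label{rem:Sharp}
The restrictions in the theorems cannot simply be dropped.
\begin{itemize}
\item[(i)] Under overload, $\wh\lambda$ cannot be replaced by $\lambda\wedge s$. In model (G) with
$x=0$ and an ergodic environment, $\bE p^*=\bE\lambda(0)$. This exceeds
$\bE F(\lambda(0)\wedge1)=\bE(\lambda(0)\wedge 1)$ whenever $\bP(\lambda(0)>1)>0$.
\item[(ii)] Let two regimes alternate, each for half of a period. As the period tends to zero, the
input on bounded intervals converges in law to that of the averaged model. So the lower limit of
the steady-state probability is at least its value in the averaged model. For $s=2$ the function
$Q_1(c)=2c/(2+c)$ is strictly concave. Hence the PSA is not an upper bound for $\bP(N_t\ge1)$, and
the condition $k\ge s$ in \eqref{eq:pM} matters.
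\item[(iii)] In model (G), let $\nu=(2K)^{-1}\delta_K$ and $\nu'=(K/2)\delta_{1/K}$, and take
$x=1$. By \eqref{eq:PK}, as $K\to\infty$ the equilibrium tails for $\nu$, $\nu'$ and
$(\nu+\nu')/2$ tend to $1/2$, $0$ and $1/3$. Since $1/3>1/4$, rapid alternation of $\nu$ and
$\nu'$ violates the PSA bound for large $K$. Thus the bound can fail when the tails are not
ordered.
\end{itemize}
Our method does not cover several servers with non-exponential service times.
\end{remark}

\section{Proofs of the main results}\label{sec:Proofs}

\subsection{Comparison with equilibria}\label{subsec:Key}

Fix $b\in[0,s)$ and let $\ell(t):=\lambda(t)\wedge b$. For $c\in[0,b]$ define
\begin{align}\label{eq:Defd}
d^{\,c}(t):=\big(p(t)-F(c)\big)^+-\big(F(\ell(t))-F(c)\big)^+
=\big(p(t)\vee F(c)\big)-F\big(\ell(t)\vee c\big).
\end{align}
Both theorems will follow from the next estimate.

\begin{proposition}\label{prop:Key}
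In both models, for all $T>0$ and $0\le c\le b<s$,
\begin{align}\label{eq:Key}
\int_0^Td^{\,c}(t)\,dt\le\frac{1-F(b)}{s-b}\int_0^T(\lambda(t)-b)^+\,dt.
\end{align}
\end{proposition}

We prove it separately for the two models. Both proofs use the following consequence of
\eqref{eq:Defd} and the monotonicity of $F$: for each fixed $t$,
\begin{align}\label{eq:Shape}
c\mapsto d^{\,c}(t)\ \text{ is nondecreasing on }[0,\ell(t)],\text{ and nonnegative and
nonincreasing on }[\ell(t),b].
\end{align}
We often omit the argument $t$ of $\lambda$ and $\ell$.

\subsection{The single-server model}\label{subsec:G}

Here the level $x$ varies. For $x\in\bR$ put
\begin{align*}
y^c(t,x):=\big(u(t,x)-\Psi(c,x)\big)^+,\qquad
\bar y^c(t,x):=\big(\Psi(\ell(t),x)-\Psi(c,x)\big)^+,\qquad d^{\,c}:=y^c-\bar y^c.
\end{align*}
These functions vanish for $x<0$. Let $R:=\int_0^T(\lambda-b)^+dt$. The proof of \eqref{eq:Key}
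takes three steps.

\step{1} We derive the forward equation. Let
\begin{align*}
K_cf(x):=\int_{(0,\infty)}\big(f(x-v)-f(x)\big)\,\nu_c(dv).
\end{align*}
If $f(x)=\bP(X>x)$ for a finite random variable $X\ge0$, then
$K_cf(x)=\bE(h_c(x-X)\ind_{\{X\le x\}})$. By Assumption \ref{assump:Tails}(ii), $K_cf$ is then
nondecreasing in $c$. For such $f$, and also for bounded $f$ that are integrable on $\bR_+$,
Fubini's theorem gives
\begin{align}\label{eq:IntK}
\int_x^\infty K_cf(x')\,dx'=\int_0^\infty h_c(r)\,f(x-r)\,dr,\qquad x\ge0.
\end{align}

Fix $\theta>0$. The process $t+W_t$ is nondecreasing. Between arrivals it is constant while the
server is busy, and it equals $t$ while the server is idle. So during $[0,\theta]$ it can enter
$(\theta,\infty)$ only by a jump. By the compensation formula, $t\mapsto u(t,\theta-t)$ is
absolutely continuous on $[0,\theta]$, with derivative $(K_{\lambda(t)}u(t,\cdot))(\theta-t)$.
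Denoting by $D$ the derivative along the lines $t+x=\theta$, we thus have $Du=K_\lambda u$. The
same argument for the stationary queue with load $c$ gives $D\Psi(c,\cdot)=K_c\Psi(c,\cdot)$.

\step{2} We show that, for $x\ge0$ and $c\in[0,b]$,
\begin{align}\label{eq:Level}
\int_0^Td^{\,c}(t,x)\,dt\le\int_0^x\!\int_0^Th_{\ell(t)}(r)\,d^{\,c}(t,x-r)\,dt\,dr+R.
\end{align}
By Step 1, the difference $z:=u-\Psi(c,\cdot)$ satisfies
\begin{align*}
Dz=K_\ell z+(K_\ell-K_c)\Psi(c,\cdot)+(K_\lambda-K_\ell)u.
\end{align*}
The second term on the right is nonnegative if $\ell>c$ and nonpositive otherwise. The third is
nonnegative. Moreover, $Dy^c=\ind_{\{z>0\}}Dz$ a.e.\ on each line, and
$\ind_{\{z>0\}}K_\ell z\le K_\ell y^c$. Hence
\begin{align}\label{eq:KatoG}
Dy^c\le K_\ell y^c+\ind_{\{\ell>c\}}(K_\ell-K_c)\Psi(c,\cdot)+(K_\lambda-K_\ell)u.
\end{align}

We integrate \eqref{eq:KatoG} over $[0,T]\times(x,\infty)$. The right-hand side is integrable by
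\eqref{eq:IntK} and the bound
$\int_0^\infty y^c(t,x')\,dx'\le\bE W_t\le\int_0^T\lambda\,dt$. Since $y^c(0,\cdot)=0$,
integration along the lines shows that the left-hand side has integral
\begin{align*}
\int_0^Ty^c(t,x)\,dt+\int_x^\infty y^c(T,x')\,dx'.
\end{align*}
We discard the second summand. By \eqref{eq:IntK}, $u\le1$ and Assumption \ref{assump:Tails}, the
last term of \eqref{eq:KatoG} contributes at most $\int_0^T(\lambda-\ell)\,dt=R$. Consequently,
\begin{align}\label{eq:Levely}
\int_0^Ty^c(t,x)\,dt\le\int_0^T\bigg(\int_0^xh_\ell(r)\,y^c(t,x-r)\,dr+S(t)\bigg)dt+R,
\end{align}
where
\begin{align*}
S(t):=\ind_{\{\ell>c\}}\int_0^\infty(h_\ell-h_c)(r)\,\Psi(c,x-r)\,dr.
\end{align*}
On the other hand, for every $t$,
\begin{align}\label{eq:Levelybar}
\bar y^c(t,x)=\int_0^xh_\ell(r)\,\bar y^c(t,x-r)\,dr+S(t).
\end{align}
Indeed, all terms vanish if $\ell\le c$. If $\ell>c$, then \eqref{eq:Levelybar} is the difference
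of the renewal equations \eqref{eq:PK} for $\ell$ and for $c$. Subtracting the time integral of
\eqref{eq:Levelybar} from \eqref{eq:Levely} gives \eqref{eq:Level}.

\step{3} We close the inequality \eqref{eq:Level} by taking the supremum over $c$. Let
\begin{align*}
\Delta(x):=\sup_{c\in[0,b]}\int_0^Td^{\,c}(t,x)\,dt,\qquad x\ge0.
\end{align*}
Then $|\Delta|\le T$, and $\Delta$ is measurable because the integral is continuous in $c$.

Let $I$ be an interval of the form $[a,b]$ or $(a,b]$, with $a\in[0,b]$. We claim that
\begin{align}\label{eq:Switch}
\ind_{\{\ell(t)\in I\}}\,d^{\,c}(t,x)\le d^{\,a\vee c}(t,x).
\end{align}
If $\ell(t)\in I$, then either $a\le c$ and the two sides agree, or $c<a\le\ell(t)$ and
\eqref{eq:Shape} applies. If $\ell(t)\notin I$, then $\ell(t)\le a\vee c$, so the right-hand side
is nonnegative by \eqref{eq:Shape}. This proves \eqref{eq:Switch}.

For $r\ge0$ and $0\le\xi<h_b(r)$, the set $I_\xi:=\{c'\in[0,b]:h_{c'}(r)>\xi\}$ is such an
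interval, by Assumption \ref{assump:Tails}(ii). Therefore, for $x'\ge0$,
\begin{align*}
\int_0^Th_{\ell(t)}(r)\,d^{\,c}(t,x')\,dt
=\int_0^{h_b(r)}\!\!\int_0^T\ind_{\{\ell(t)\in I_\xi\}}\,d^{\,c}(t,x')\,dt\,d\xi
\le h_b(r)\,\Delta(x').
\end{align*}
Inserting this into \eqref{eq:Level}, we obtain the renewal inequality
\begin{align*}
\Delta(x)\le R+\int_0^xh_b(r)\,\Delta(x-r)\,dr,\qquad x\ge0.
\end{align*}
After $n$ iterations, $\Delta(x)\le R\sum_{j<n}H_b^{*j}(x)+Tb^n$. Since $b<1$, letting
$n\to\infty$ and using \eqref{eq:PK} gives $\Delta(x)\le R\,(1-\Psi(b,x))/(1-b)$. This is
\eqref{eq:Key} for model (G).\qed

\subsection{The multi-server model}\label{subsec:M}

We have $(p-F(c))^+\le\sum_k\alpha_k(u_k-Q_k(c))^+$. The quantities $1-F(b)$ and
$(F(\ell)-F(c))^+=F(\ell\vee c)-F(c)$ are linear in $(\alpha_k)$. It is therefore enough to prove
\eqref{eq:Key} for $p=u_k$ and $F=Q_k$, with a fixed $k\ge s$.

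We cannot proceed level by level here, because the bound can fail below level $s$ (Remark
\ref{rem:Sharp}(ii)). Instead we combine the levels with suitable weights. For a sequence
$f=(f_n)_{n\ge1}$ let
\begin{align*}
(\nabla f)_n:=f_{n+1}-f_n,\qquad (M_cf)_n:=c\,(\nabla f)_n+\mu_{n-1}f_{n-1}-\mu_nf_n,
\end{align*}
where $\mu_0f_0:=0$. Let $e_k$ be the $k$-th unit sequence. A dot denotes differentiation in $c$.

\begin{lemma}\label{lem:Phi}
There are sequences $\phi(c)=(\phi_n(c))_{n\ge1}$, with entries smooth in $c\in(0,s)$, such that
\begin{itemize}
\item[(i)] $M_c\phi(c)=-e_k$;
\item[(ii)] $0\le\phi_1(c)\le\dots\le\phi_k(c)$, and $\phi_n(c)=(1-Q_k(c))/(s-c)$ for all
$n\ge k$;
\item[(iii)] $\dot\phi_n(c)\ge0$ for all $n$.
\end{itemize}
\end{lemma}

The lemma is proved in Appendix \ref{app:Phi}. The numbers $\phi_n(c)$ are the increments of the
solution of Poisson's equation for the $M/M/s$ queue and the function $\ind_{\{n\ge k\}}$. Part
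(ii) says that this solution is convex, although the indicator is not.

For $n\ge0$ and $c\in[0,b]$ put
\begin{align*}
y_n^c(t):=\big(u_n(t)-Q_n(c)\big)^+,\qquad \bar y_n^c(t):=\big(Q_n(\ell(t))-Q_n(c)\big)^+,\qquad
d_n^{\,c}:=y_n^c-\bar y_n^c.
\end{align*}
Then $d_0^{\,c}=0$. Each $Q_n$ is smooth and nondecreasing on $[0,s)$, so $c\mapsto d_n^{\,c}(t)$
is Lipschitz on $[0,b]$ and has the property \eqref{eq:Shape}. Also,
$\sum_{n\ge1}|d_n^{\,c}(t)|\le\bE N_t+\sum_{n\ge1}Q_n(b)$, which is bounded on $[0,T]$.

\step{1} We show that, for every bounded sequence $f\ge0$ and every $c\in[0,b]$,
\begin{align}\label{eq:Weighted}
0\le\int_0^T\bigg(\sum_{n\ge1}(M_\ell f)_n\,d_n^{\,c}+(\lambda-b)^+\,\bE f_{N_t+1}\bigg)dt.
\end{align}
The forward equations read $u_n'=\lambda(u_{n-1}-u_n)+\mu_n(u_{n+1}-u_n)$, $n\ge1$. By
\eqref{eq:Balance}, the differences $z_n:=u_n-Q_n(c)$ satisfy
\begin{align*}
z_n'=\ell\,(z_{n-1}-z_n)+\mu_n(z_{n+1}-z_n)+(\ell-c)\,\pi_{n-1}(c)+(\lambda-b)^+\,\bP(N_t=n-1).
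\end{align*}
Multiplying by $\ind_{\{z_n>0\}}$, we get for a.e.\ $t$
\begin{align*}
(y_n^c)'\le\ell\,(y_{n-1}^c-y_n^c)+\mu_n(y_{n+1}^c-y_n^c)+(\ell-c)^+\pi_{n-1}(c)
+(\lambda-b)^+\,\bP(N_t=n-1).
\end{align*}
We also have
\begin{align*}
0=\ell\,(\bar y_{n-1}^c-\bar y_n^c)+\mu_n(\bar y_{n+1}^c-\bar y_n^c)+(\ell-c)^+\pi_{n-1}(c).
\end{align*}
This is trivial if $\ell\le c$, and it follows from \eqref{eq:Balance} for $\ell$ and $c$ if
$\ell>c$. Subtracting,
\begin{align*}
(y_n^c)'\le\ell\,(d_{n-1}^{\,c}-d_n^{\,c})+\mu_n(d_{n+1}^{\,c}-d_n^{\,c})
+(\lambda-b)^+\,\bP(N_t=n-1).
\end{align*}
The integral of the left-hand side over $[0,T]$ is $y_n^c(T)\ge0$. We multiply by $f_n$, sum over
$n\ge1$, and rearrange the absolutely convergent series. This gives \eqref{eq:Weighted}.

\step{2} Let $0<a\le b$. By Lemma \ref{lem:Phi}, we may use \eqref{eq:Weighted} with $c=a$ and
$f=\phi(a)$. We may also use it with $f=\dot\phi(c)$ for each $c\in[a,b]$. We integrate the latter
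inequalities over $c$ and add the former.

The terms containing $(\lambda-b)^+$ add up to $(\lambda-b)^+\bE\phi_{N_t+1}(b)$, which is at most
$(\lambda-b)^+\phi_k(b)$. To express the other terms, put
\begin{align*}
q_n(c):=(\ell-c)\,(\nabla\phi(c))_n,
\end{align*}
which vanishes for $n\ge k$. Since $M_\ell=M_c+(\ell-c)\nabla$, Lemma \ref{lem:Phi}(i) gives
$M_\ell\phi(c)=-e_k+q(c)$, and hence $M_\ell\dot\phi(c)=\dot q(c)$. We arrive at
\begin{align}\label{eq:Almost}
\int_0^Td_k^{\,a}\,dt\le\phi_k(b)\int_0^T(\lambda-b)^+dt+\sum_{n=1}^{k-1}\int_0^TJ_n(t)\,dt,
\end{align}
where
\begin{align*}
J_n:=q_n(a)\,d_n^{\,a}+\int_a^b\dot q_n(c)\,d_n^{\,c}\,dc.
\end{align*}

\step{3} We show that $J_n(t)\le0$. Integration by parts gives
\begin{align*}
J_n=q_n(b)\,d_n^{\,b}-\int_a^bq_n(c)\,\frac{\partial d_n^{\,c}}{\partial c}\,dc.
\end{align*}
By Lemma \ref{lem:Phi}(ii), $q_n(c)\ge0$ for $c\le\ell$ and $q_n(c)\le0$ for $c\ge\ell$. By
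\eqref{eq:Shape}, the derivative $\partial d_n^{\,c}/\partial c$ has the same signs, so the
integrand is nonnegative. Since $\ell\le b$, we also have $q_n(b)\le0\le d_n^{\,b}$. Thus
$J_n\le0$.

As $\phi_k(b)=(1-Q_k(b))/(s-b)$, inequality \eqref{eq:Almost} now yields \eqref{eq:Key} with
$c=a$, for all $0<a\le b<s$. Both sides of \eqref{eq:Key} are continuous in $(c,b)$, so the case
$c=0$ follows. Proposition \ref{prop:Key} is proved.\qed

\subsection{The bounds on a finite horizon}\label{subsec:Finite}

Theorem \ref{thm:Finite} follows from Proposition \ref{prop:Key} and the next lemma, applied on
$[0,T]$.

\begin{lemma}\label{lem:Abstract}
Let $(E,m)$ be a finite measure space, let $\lambda\ge0$ be integrable, and let $p:E\to[0,1]$ be
measurable. Suppose that, for all $0\le c\le b<s$,
\begin{align}\label{eq:KeyAbs}
\int(p-F(c))^+dm\le\int\big(F(\lambda\wedge b)-F(c)\big)^+dm
+\frac{1-F(b)}{s-b}\int(\lambda-b)^+dm.
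\end{align}
Then, for every peak set $A$ and all $\Phi$ and $w$ as in Section \ref{subsec:Prelim},
\begin{align*}
\int\Phi(p)\,dm\le\int\Phi\big(F(\wh\lambda)\big)\,dm,\qquad
\int w(\lambda)\,p\,dm\le\int w(\lambda)\,F(\wh\lambda)\,dm.
\end{align*}
\end{lemma}

\begin{proof}
Let $b$ be as in \eqref{eq:Peak}. We first prove that
\begin{align}\label{eq:Hinge}
\int(p-y)^+dm\le\int\big(F(\wh\lambda)-y\big)^+dm,\qquad y\in[0,1].
\end{align}
Suppose that $b<s$. By \eqref{eq:Peak},
$\int(\lambda-b)^+dm=\int_A(\lambda-b)\,dm\le(s-b)\,m(A)$. So the right-hand side of
\eqref{eq:KeyAbs} is at most
\begin{align*}
\int_{E\setminus A}\big(F(\lambda)-F(c)\big)^+dm+\big(F(b)-F(c)\big)m(A)+\big(1-F(b)\big)m(A)
=\int\big(F(\wh\lambda)-F(c)\big)^+dm.
\end{align*}
By Lemma \ref{lem:Basic}(iii), this proves \eqref{eq:Hinge} for $y\le F(b)$. For $y\ge F(b)$, since
$p\le1$,
\begin{align*}
\int(p-y)^+dm\le\frac{1-y}{1-F(b)}\int(p-F(b))^+dm\le(1-y)\,m(A),
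\end{align*}
which is again \eqref{eq:Hinge}. If $b=s$, then \eqref{eq:Peak} forces $\lambda\le s$ and
$\wh\lambda=\lambda$ a.e. In that case $\{\lambda>b'\}$ is a peak set for each $b'<s$, and
\eqref{eq:Hinge} follows by letting $b'\uparrow s$.

The function $\Phi-\Phi(0)$ is an integral of the functions $(\cdot-y)^+$, $y\in[0,1)$, with
respect to a nonnegative measure. So \eqref{eq:Hinge} gives the first assertion.

For the second assertion, by the layer cake formula it suffices to prove
$\int_Lp\,dm\le\int_LF(\wh\lambda)\,dm$ when $L$ is $\{\lambda>c\}$ or $\{\lambda\ge c\}$. This is
clear if $L\subset A$. Otherwise $c\le b$ and $A\subset L$. Then, with $y:=F(c)$, we have
$F(\wh\lambda)\ge y$ on $L$ and $F(\wh\lambda)\le y$ off $L$. Hence, by \eqref{eq:Hinge},
\begin{equation*}
\int_Lp\,dm\le y\,m(L)+\int(p-y)^+dm\le y\,m(L)+\int\big(F(\wh\lambda)-y\big)^+dm
=\int_LF(\wh\lambda)\,dm.\qedhere
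\end{equation*}
\end{proof}

\subsection{The stationary bounds and their optimality}\label{subsec:Stationary}

It remains to prove Theorem \ref{thm:Stationary}.

\step{1} We prove \eqref{eq:Main3}. Apply Proposition \ref{prop:Key} to each path of the
environment, take expectations, and divide by $T$. By stationarity, $p(t)$ has the law of
$p^{(t)}$, so $\bE(p(t)-F(c))^+\to\bE(p^*-F(c))^+$ as $t\to\infty$. The expectations of the other
integrands do not depend on $t$. Letting $T\to\infty$, we obtain \eqref{eq:KeyAbs} for $m=\bP$,
with $(p^*,\lambda(0))$ in place of $(p,\lambda)$.

After enlarging the probability space, we may write $\lambda(0)=g(\xi)$ with $\xi$ uniform on
$(0,1)$. The event $A:=\{\xi<\tau\}$ is a peak set. Indeed, if $\tau=0$ we take $b=s$. If $\tau>0$
we take $b=g(\tau)$, and we have $b\le s$ because $g$ is nonincreasing and
$\int_0^\tau(g-s)\,dt=0$. For this peak set $\wh\lambda=\wh g(\xi)$, so Lemma \ref{lem:Abstract}
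gives \eqref{eq:Main3}.

\step{2} We prove optimality. For $T>0$, extend $t\mapsto g(t/T)$ periodically from $(0,T)$ to
$\bR$, and shift it so that the phase at time $0$ is $\xi T$, with $\xi$ uniform on $(0,1)$. This
is a stationary ergodic environment with $\lambda(0)=g(\xi)$. By Lemma \ref{lem:Basic}(i),
$p^*\ge p_T(\xi T)$, where $p_T$ belongs to the queue with load $g(\cdot/T)$ started empty at time
$0$. We claim that
\begin{align}\label{eq:Liminf}
\liminf_{T\to\infty}p_T(rT)\ge F(\wh g(r)),\qquad r\in(0,1).
\end{align}

Let $r\ge\tau$, and let $c\le g(r)$ with $c<s$. The load is at least $c$ on $(0,rT]$, so the lower
limit is at least $F(c)$ by Lemma \ref{lem:Basic}(i) and (ii). Since $F$ is continuous and
$g(r)\le s$, this gives \eqref{eq:Liminf}.

Let $r<\tau$. Then $\int_0^rg\,dt>sr$, and some nonnegative step function below $g$ on $(0,r]$
still has integral larger than $sr$. Replace $g$ by this step function. By the law of large
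numbers, the input during $[0,rT]$ exceeds the largest possible output by an amount of order $T$.
So $N_{rT}$ in model (M), or $W_{rT}$ in model (G), tends to infinity in probability. By Lemma
\ref{lem:Basic}(i), $p_T(rT)\to1$, which is \eqref{eq:Liminf}.

By \eqref{eq:Liminf} and Fatou's lemma, the lower limit of each left-hand side in \eqref{eq:Main3}
along these environments is at least the corresponding right-hand side. Together with Step 1, this
proves Theorem \ref{thm:Stationary}.\qed

\appendix

\section{Proof of Lemma \ref{lem:Basic}}\label{app:Basic}

Take a Poisson random measure of unit intensity on $\bR\times(0,\infty)$, with points $(t,\xi)$.

In model (M), let a point be an arrival if $\xi<\lambda(t)$. Add $s$ independent Poisson clocks of
unit rate, and let the $j$-th clock cause a departure if $N_{t-}\ge j$. This constructs the queues
for all loads on one space, and $N_t$ is pathwise nondecreasing in the load.

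In model (G), let a point bring the work $\sup\{x\ge0:h_{\lambda(t)}(x)>\xi\}$, with
$\sup\emptyset:=0$. The points with positive work have intensity $dt\,\nu_{\lambda(t)}(dv)$. By
Assumption \ref{assump:Tails}(ii), the work of each point is nondecreasing in the load, and hence
so is $W_t$. This proves (i).

Part (ii) is the classical convergence of stable $M/M/s$ and $M/G/1$ queues started empty. By (i)
and (ii), $F$ is nondecreasing. The same argument applies to each $Q_n$. Clearly $F(0)=0$ and
$F<1$ on $[0,s)$.

In model (M), each $\pi_n(c)$ is a rational function of $c$ that is continuous on $[0,s)$ and
tends to $0$ as $c\uparrow s$. Hence each $Q_k$, and therefore $F$, is continuous on $[0,s)$ with
limit $1$ at $s$. In model (G), $\int_0^\infty|h_c-h_{c'}|\,dx=|c-c'|$, so $H_c^{*n}(x)$ is
continuous in $c$. For $c\le1$ it is bounded by $H_1^{*n}(x)$. The sum $\sum_nH_1^{*n}(x)$ is
finite, being the renewal function of a distribution on $(0,\infty)$. By \eqref{eq:PK} and
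dominated convergence, $F$ is continuous on $[0,1)$ with limit $1$ at $1$. This proves (iii).\qed

\section{Proof of Lemma \ref{lem:Phi}}\label{app:Phi}

We suppress the argument $c\in(0,s)$. Define $\phi$ recursively by
\begin{align}\label{eq:Rec}
c\,\phi_{n+1}-\mu_n\phi_n=Q_k-\ind_{\{n\ge k\}},\qquad n\ge0,
\end{align}
where $\mu_0\phi_0:=0$. Each $\phi_n$ is smooth in $c$. Subtracting \eqref{eq:Rec} for $n-1$ from
\eqref{eq:Rec} for $n$ gives (i).

We have $\phi_1=Q_k/c\ge0$. For $1\le n<k$, part (i) reads
$c\,(\phi_{n+1}-\phi_n)=\mu_n\phi_n-\mu_{n-1}\phi_{n-1}$. Since $\mu_n$ is nondecreasing, induction
gives $0\le\phi_1\le\dots\le\phi_k$. Next, multiply \eqref{eq:Rec} by $\pi_n$, use
\eqref{eq:Balance}, and sum over $0\le n<k$. The sum telescopes to
\begin{align*}
\mu_k\pi_k\phi_k=Q_k(1-Q_k).
\end{align*}
Because $k\ge s$, the sequence $(\pi_n)_{n\ge k}$ is geometric with ratio $c/s$, so
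$\mu_k\pi_k=(s-c)\,Q_k$. Thus $\phi_k=(1-Q_k)/(s-c)$. This number is the fixed point of the
recursion \eqref{eq:Rec} for $n\ge k$, which proves (ii).

Differentiating (i) in $c$ and using (ii), we get
\begin{align}\label{eq:Super}
M_c\dot\phi=-\nabla\phi\le0.
\end{align}
The sequence $f:=\dot\phi$ is eventually constant, so it attains its minimum. Suppose that the
minimum is negative, and let $n$ be the first index at which it is attained. Write
\begin{align*}
(M_cf)_n=c\,(f_{n+1}-f_n)+\mu_{n-1}(f_{n-1}-f_n)+(\mu_n-\mu_{n-1})(-f_n).
\end{align*}
All three terms are nonnegative. The second is positive if $n\ge2$, and the third is positive if
$n=1$. This contradicts \eqref{eq:Super}, and (iii) follows.\qed

\end{document}
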